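\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\sgrbar}{\overline{\mathfrak S}_{g}^{1/r}}
\newcommand{\sgsbar}{\overline{\mathfrak S}_{g}^{1/s}}
\newcommand{\mgbar}{\overline{\mathfrak M}_g}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\nm}{Nm}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\co}{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmbis}{Theorem~\ref{main}.bis}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Jarvis's relation by interpolation]{Jarvis's relation on the moduli
of higher spin curves, by interpolation}
\author{Claude}
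\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives an elementary proof of Jarvis's relation between the
Hodge class, the determinant of the universal root, and the boundary
divisors on the stack $\sgrbar$ of stable $r$-spin curves. The relation is
obtained in the integral Picard group, over $\mathbb Z[1/r]$.

The determinant of cohomology of the $n$th symmetric power of the root is a
quadratic function of $n$. Its values at $n=0$, $r$ and $2r$ are found by
counting monomials, and the relation is Lagrange's formula for its value at
$n=1$.
\end{abstract}

\maketitle

\section{Introduction}

In this article we give a short proof of the main theorem of
\cite{jarvis:picard}. An $r$-spin curve is a curve with an $r$th root $\ce$
of its canonical sheaf $\omega$. If the curve has nodes, the root need only
be torsion-free. On the stack $\sgrbar$ of stable $r$-spin curves, the
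determinant of cohomology of $\ce$ is a line bundle $\mu$, and Jarvis proved
that
\[
 rB_r=(2r^2-12r+12)\lambda-2r^2\mu+(r-1)\delta .
\]
Here $\lambda$ and $\delta$ are the Hodge and boundary classes of $\mgbar$,
and $B_r$ is an explicit boundary divisor. The equality holds with integer
coefficients, which is what allows him to find torsion in the Picard group
of the stack of smooth spin curves.

The idea of our proof is to regard $\mu$ as the value at $n=1$ of a Hilbert
polynomial, namely
\[
 P(n)=\det Rf_*\sym^n\ce\ \in\ \pic\sgrbar ,
\]
where $f$ is the universal stable curve. Cutting by a general section shows
that $P$ is quadratic. If $n=kr$, then $\sym^n\ce$ is a subsheaf of
$\omega^k$, and at a node the inclusion is a diagonal matrix. This gives
$P(0)$, $P(r)$ and $P(2r)$, and we interpolate.

\subsection{Overview and Outline of the Paper}

Section~\ref{spin} recalls the equations of a spin curve near a node.
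Sections~\ref{defs} and~\ref{basic} introduce the line bundles and divisors
involved. The relation is stated in Section~\ref{statement}, and its whole
proof, consisting of two lemmas and a substitution, is in
Section~\ref{proof}. Section~\ref{examples} treats two examples.

\subsection{Previous Work}

For $r=2$ the relation is due to Cornalba \cite[Theorem 3.6]{cornalba}.
Jarvis's proof for general $r$, which builds on Cornalba's, replaces the
universal curve by a semistable model on which the root becomes a line
bundle \cite{jarvis:spin}. It identifies the exceptional divisor by which
the $r$th power of this bundle differs from $\omega$, evaluates two Deligne
products on test curves, and then applies Deligne's Riemann--Roch formula
\cite{deligne}. The same method gives the pointed version in
\cite[Proposition 2.4]{jkv}. Chiodo \cite{chiodo} later computed the entire
Chern character of $Rf_*\ce$, with rational coefficients, by applying
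Grothendieck--Riemann--Roch on a resolution of the universal curve.
Randal-Williams \cite{rw} used homotopy theory to determine the integral
Picard group of the open stack over $\mathbb C$ when $g\ge9$.

The present proof shares two inputs with Jarvis's: the local description of
the stack, and Mumford's relation \eqref{mumford} on $\mgbar$. It needs no
semistable model, Deligne product, intersection number or test curve, and no
Riemann--Roch formula for the root.

Its tools are classical. Proving polynomiality by cutting with a section
goes back at least to Snapper \cite{snapper}, and Knudsen and Mumford
\cite{km} proved such a result for the determinants of the powers of a line
bundle. Norms along the zeros of a general section underlie the
constructions of Deligne \cite{deligne} and Elkik \cite{elkik}. Replacing a
stack by a large open subset of a vector bundle is the device of Totaro and
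Edidin--Graham \cite{eg}. The semistable model above is $\proj\sym\ce$ (see
\cite{jarvis:spin,ep}), and part (1) of Lemma~\ref{local} should be regarded
as known. What appears to be new is the use of interpolation, together with
the observation that the coefficients of $rB_r$ are twice the lengths of
$\omega/\sym^r\ce$.

\subsection{Conventions and Notation}

We work over $\mathbb Z[1/r]$; the results then hold over any field of
characteristic prime to $r$ by pullback. As in \cite{jarvis:picard}, either
$g\ge2$ and there are no marked points, or $g=1$ and there is one marked
point, of type $0$. In the latter case $\mgbar$ means
$\overline{\mathfrak M}_{1,1}$. Picard groups are those of the stacks, and
are written additively. Numbered references to
\cite{jarvis:geometry,jarvis:picard,jkv} follow the arXiv versions.

\section{Spin Curves}\label{spin}

\subsection{Stable Spin Curves}

A stable $r$-spin curve \cite{jarvis:geometry} is a stable curve with a
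compatible system of roots of $\omega$, one for each divisor $s$ of $r$. The
$s$th root is a rank-one, torsion-free sheaf $\ce_s$ with a homomorphism
$\ce_s^{\otimes s}\to\omega$ that is an isomorphism wherever $\ce_s$ is
locally free. In a family, the sheaves are flat over the base, and the
homomorphisms are required to have a standard form at the nodes. Discarding
the roots whose index does not divide $s$ defines a morphism
$[r/s]:\sgrbar\to\sgsbar$.

We write $S=\sgrbar$ and let $f:\cx\to S$ be the universal stable curve. The
proof involves only the top root, which we denote by
\[
 \ce=\ce_r,\qquad b:\ce^{\otimes r}\to\omega .
\]

\subsection{Properties of the Stack of Spin Curves}

The following facts come from the definition of the stack and the
description of its universal deformations
\cite[\S\S2.2--2.3, Theorems 2.4.2 and 2.4.4]{jarvis:geometry}.

The stack $S$ is a smooth, proper Deligne--Mumford stack over
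$\mathbb Z[1/r]$. The singular curves form a divisor in $S$, the
\emph{boundary}, and the generic curve of each component of the boundary has
exactly one node.

Let $R$ be the strictly Henselian local ring of $S$ at a geometric point,
and consider a node of the fibre at which $\ce$ is not free. Attached to
this node are positive integers $u,v$ with $u+v=r$, called its
\emph{order}, and a regular parameter $\tau\in R$. Put
\[
 c=\gcd(u,v),\qquad p=\tau^{v/c},\qquad q=\tau^{u/c},
 \qquad\text{so that}\quad p^u=q^v .
\]
\'Etale locally at the node, and for a suitable trivialization of $\omega$,
the curve, the sheaf and the homomorphism are given by
\begin{equation}\label{model}
 A=R[x,y]/(xy-pq),\qquad
 E=\langle\,\xi,\nu\mid x\nu=p\xi,\ y\xi=q\nu\,\rangle,\qquad
 b(\xi^{\otimes r})=x^u .
\end{equation}
The last equation determines $b$, since $\xi$ generates $E$ once $x$ is
inverted. At a node where $\ce$ is free, the curve is $xy=\tau$ for a
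regular parameter $\tau$, and we set $u=0$ and $v=c=r$.

\section{Picard Group}

\subsection{Definitions}\label{defs}

Since $S$ is regular, $Rf_*\cf$ is a perfect complex for every coherent
sheaf $\cf$ on $\cx$, and we can define
\[
 d(\cf):=\det Rf_*\cf\in\pic S .
\]
The same definition applies over any stack that is smooth over $S$. We use
three standard properties of the determinant (see \cite{km,deligne}).

\begin{enumerate}
\item[(D1)] It is additive in short exact sequences and commutes with flat
base change.

\item[(D2)] If the support of $\cf$ is finite over the base and $f_*\cf$ is
a torsion sheaf, then $d(\cf)=\sum_\Delta\ell_\Delta\Delta$. Here $\Delta$
runs over the prime divisors, and $\ell_\Delta$ is the length of $f_*\cf$
over the strictly Henselian local ring at the generic point of $\Delta$.

\item[(D3)] If $C\subset\cx$ is a closed substack, finite and flat over the
base, and $\cl$ is a line bundle on $C$, then
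$d(\cl^{\otimes n})=d(\co_C)+n\nm(\cl)$, where $\nm$ is the norm.
\end{enumerate}

Property (D2) expresses the fact that, over a discrete valuation ring, the
valuation of the determinant of a matrix is the length of its cokernel.
Property (D3) holds because $\cl$ is trivial locally on the base, and a
transition function acts on $f_*\co_C$ with determinant equal to its norm.

\subsection{Basic Divisors and Relations}\label{basic}

\subsubsection{The Tautological Bundles}

Put
\[
 \lambda=d(\omega),\qquad \mu^{1/s}=d(\ce_s),\qquad \mu=\mu^{1/r}.
\]
By duality, $d(\co_\cx)=\lambda$. Let $\delta$ be the pullback of the
boundary divisor $\sum\delta_i$ of $\mgbar$. Mumford's relation
\begin{equation}\label{mumford}
 d(\omega^2)=13\lambda-\delta
\end{equation}
holds in $\pic\mgbar$ over $\mathbb Z$, and therefore in $\pic S$; see
\cite[Theorem 5.10]{mumford} and \cite[Th\'eor\`eme 2.1]{mb}. In genus one,
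$\omega=f^*\lambda$ and $d(\omega^2)=\lambda$, and \eqref{mumford} is the
equality $12\lambda=\delta$ given by the discriminant.

\subsubsection{Boundary Divisors}

To each irreducible component $\Delta$ of the boundary we attach the
integers $u,v,c$ of the node of its generic curve. Since that node has
equation $xy=\tau^{r/c}$, we have
\begin{equation}\label{delta}
 \delta=\sum_\Delta\frac rc\,\Delta .
\end{equation}

Following \cite{jarvis:picard}, for $i\ge1$ let $\alpha_i$ be the sum of the
components over $\delta_i$. Their order is $\{u(i),v(i)\}$, where $u(i)$ is
the least non-negative residue of $2i-1$ modulo $r$, and $v(i)=r-u(i)$. Let
$\gamma_j$ be the sum of the components over $\delta_0$ with
$\{u,v\}=\{j,r-j\}$.

\begin{defn}
The divisor $B_r$ is
\[
 B_r:=\sum_\Delta\frac{uv}{c}\,\Delta
 =\sum_{1\le i\le g/2}\frac{u(i)v(i)}{\gcd(2i-1,r)}\,\alpha_i
 +\sum_{0\le j\le r/2}\frac{j(r-j)}{\gcd(j,r)}\,\gamma_j .
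\]
For $s$ dividing $r$, we also write $B_s$ for the pullback by $[r/s]$ of the
corresponding divisor on $\sgsbar$.
\end{defn}

These are the boundary divisors denoted
$\langle\tilde\ce_r,\mathfrak E_r\rangle$ and
$\langle\tilde\ce_s,\mathfrak E_s\rangle$ in
\cite[Definitions 3.3.1 and 3.3.2]{jarvis:picard}.

\subsection{The Relation and Its Proof}

\subsubsection{Main Relation}\label{statement}

\begin{theorem}[{Jarvis \cite[Theorem 3.3.4]{jarvis:picard}}]\label{main}
For every divisor $s$ of $r$, one has in $\pic\sgrbar$
\begin{align*}
 rB_r&=(2r^2-12r+12)\lambda-2r^2\mu+(r-1)\delta,\\
 sB_s&=(2s^2-12s+12)\lambda-2s^2\mu^{1/s}+(s-1)\delta .
\end{align*}
\end{theorem}

By \eqref{delta} and the identity $uv-(r-1)=(u-1)(v-1)$, the boundary terms
can be collected as follows.

\begin{thmbis}
In $\pic\sgrbar$,
\[
 (2r^2-12r+12)\lambda-2r^2\mu=\sum_\Delta\frac rc\,(u-1)(v-1)\,\Delta .
\]
\end{thmbis}

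\subsubsection{Proof of the Main Relation}\label{proof}

For $n\ge0$ put
\[
 \ce^n:=\sym^n\ce,\qquad P(n):=d(\ce^n).
\]
Thus $P(0)=\lambda$ and $P(1)=\mu$. We first evaluate $P$ at the multiples
of $r$.

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item No non-zero local section of $\ce^n$ is supported on the locus of
nodes.
\item There is a divisor $Q$, with integer coefficients and with $2Q=rB_r$,
such that
\[
 P(kr)=d(\omega^k)-k^2Q\qquad\text{for all }k\ge1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\ce$ is free, (1) is clear and $b$ is an isomorphism, so we work in
the model \eqref{model}. Its relations let us eliminate the products $xy$,
$x\nu$ and $y\xi$ from any monomial. Hence $\sym^nE$ is spanned over $R$ by
\begin{equation}\label{basis}
 x^i\xi^n\quad(i>0),\qquad
 \xi^{n-i}\nu^i\quad(0\le i\le n),\qquad
 y^j\nu^n\quad(j>0).
\end{equation}
The substitution $y=pq/x$, $\xi=1$, $\nu=p/x$ respects the relations, and it
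sends these monomials to non-zero multiples of distinct powers of $x$. Since
$R$ is a domain, they form an $R$-basis, and the substitution embeds
$\sym^nE$ in $R[x,x^{-1}]$. In particular $x$, which vanishes on the locus
of nodes, is not a zero divisor on $\sym^nE$. This proves (1).

Now let $n=kr$. The map $b^{\otimes k}:\ce^{\otimes n}\to\omega^k$ is
symmetric away from the nodes, hence everywhere, so it induces
$b_k:\ce^n\to\omega^k$. Inside $R[x,x^{-1}]$ this map is multiplication by
$x^{ku}$. Because $p^{ku}=q^{kv}$, it acts on the basis \eqref{basis} by
\begin{align*}
 x^i\xi^n&\mapsto x^{ku+i}\quad(i>0),&
 \xi^{n-i}\nu^i&\mapsto p^i\,x^{ku-i}\quad(0\le i\le ku),\\
 y^j\nu^n&\mapsto y^{kv+j}\quad(j>0),&
 \xi^j\nu^{n-j}&\mapsto q^j\,y^{kv-j}\quad(0\le j<kv).
\end{align*}
Each member of the basis $\dots,x^2,x,1,y,y^2,\dots$ of $A$ occurs exactly
once among the images. So $b_k$ is diagonal and injective, and as an
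$R$-module its cokernel is
\[
 \bigoplus_{i=1}^{ku}R/(p^i)\ \oplus\ \bigoplus_{j=1}^{kv-1}R/(q^j).
\]
At the generic point of a boundary component $\Delta$, the ring $R$ is a
discrete valuation ring with uniformizer $\tau$. The cokernel is then
concentrated at the node, and its length is
\[
 \frac vc\cdot\frac{ku(ku+1)}2+\frac uc\cdot\frac{kv(kv-1)}2
 =k^2\,\frac{ruv}{2c}.
\]
The case $k=1$ shows that $Q:=\sum_\Delta\frac{ruv}{2c}\Delta$ has integer
coefficients. By (D2) we have $d(\coker b_k)=k^2Q$, and (D1) gives (2).
\end{proof}

\begin{lemma}\label{quadratic}
There is a class $\epsilon\in\pic S$ such that
\[
 P(n)=\lambda+n(\mu-\lambda)+\binom n2\epsilon\qquad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
We must show that the second difference of $P$ is constant. We first make a
base change that supplies general sections and loses nothing in the Picard
group.

Let $\cn$ be a power of an $f$-ample line bundle, so high that on every
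fibre $\ce\otimes\cn$ and $\cn$ are globally generated, with $h^1=0$ and
$h^0\ge2$. Let $V\to S$ be the total space of the vector bundle
$f_*(\ce\otimes\cn)\oplus f_*\cn$. On the pullback of $\cx$ to $V$ there are
tautological homomorphisms
\[
 \sigma:\cn^{-1}\to\ce,\qquad a:\cn^{-1}\to\co .
\]
Write $\cl=\coker\sigma$ and $\co_D=\coker a$. Let $T\subset V$ be the locus
of points on whose fibre $\cl$ has finite support and is locally generated
by one element, and $D$ is finite and contains no node. This locus is open,
by semicontinuity and the properness of $f$.

On a smooth curve these conditions hold as soon as $\sigma\ne0$ and
$a\ne0$, so they fail in codimension at least two. On a singular curve they
hold for general $(\sigma,a)$: general sections are non-zero on each
component and at each node, and $\ce$ needs at most two generators at a
node. As the singular curves form a divisor, $V\setminus T$ has codimension
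at least two in the regular stack $V$. Hence $\pic V\to\pic T$ is injective.
So is $\pic S\to\pic V$, because of the zero section. We may therefore work
over $T$.

Over $T$ the maps $\sigma$ and $a$ are injective on every fibre, so they are
injective with flat cokernels \cite[Theorem 22.5]{matsumura}. Thus $D$ is
finite and flat over $T$, and $\ce|_D$ is a line bundle. Likewise $\cl$,
being locally cyclic, is a line bundle on a closed substack $C$ that is
finite and flat over $T$. For $n\ge1$, multiplication by $\sigma$ and by $a$
gives exact sequences
\begin{gather*}
 0\to\ce^{n-1}\otimes\cn^{-1}\xrightarrow{\ \sigma\ }\ce^{n}
   \to\cl^{\otimes n}\to0,\\
 0\to\ce^{n-1}\otimes\cn^{-1}\xrightarrow{\ a\ }\ce^{n-1}
   \to(\ce|_D)^{\otimes(n-1)}\to0 .
\end{gather*}
Indeed, the first cokernel is $\sym^n(\coker\sigma)=\cl^{\otimes n}$, and
the second is $\ce^{n-1}|_D$. Both maps are injective away from the nodes.
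They are then injective everywhere by Lemma~\ref{local}(1), which remains
true after the flat base change $T\to S$.

The two sequences have the same first term, so (D1) and (D3) give
\[
 P(n)-P(n-1)=d(\co_C)-d(\co_D)+n\nm(\cl)-(n-1)\nm(\ce|_D).
\]
The second difference of $P$ is therefore $\nm(\cl)-\nm(\ce|_D)$, which does
not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lagrange's formula for the points $0$, $r$, $2r$, cleared of denominators,
reads
\[
 2r^2P(1)=(r-1)(2r-1)\,P(0)+2(2r-1)\,P(r)-(r-1)\,P(2r).
\]
It holds for each of the integer-valued functions $1$, $n$ and $\binom n2$.
By Lemma~\ref{quadratic} it holds for $P$ in $\pic S$, whatever torsion this
group may have. Lemma~\ref{local} and \eqref{mumford} give
\[
 P(0)=\lambda,\qquad P(r)=\lambda-Q,\qquad P(2r)=13\lambda-\delta-4Q .
\]
Substituting these values and $P(1)=\mu$, we obtain
\[
 2r^2\mu=(2r^2-12r+12)\lambda+(r-1)\delta-2Q .
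\]
Since $2Q=rB_r$, this is the first relation. The second is the first
relation on $\sgsbar$, pulled back by $[r/s]$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Genus $1$}

The boundary coefficients can be checked against the classical count of
cusps. Let $r$ be an odd prime, and consider the component of
$S_{\mathbb C}$ on which $\ce$ is non-trivial on the fibres. There $\ce$ has
no cohomology, so $\mu=0$. As $\delta=12\lambda$, the theorem becomes
$rB_r=2r^2\lambda$.

The coarse space of this component is $X_1(r)$, which has degree $(r^2-1)/2$
over the coarse space of $\overline{\mathfrak M}_{1,1}$. For
$1\le j\le(r-1)/2$ the divisor $\gamma_j$ is a single cusp of width $r$. If
degrees are normalized so that $\deg\delta=(r^2-1)/2$, then
$\deg\gamma_j=1$, and indeed
\[
 \deg rB_r=r\sum_{j=1}^{(r-1)/2}j(r-j)=\frac{r^2(r^2-1)}{12}
 =2r^2\deg\lambda .
\]

\subsection{General Genus, $r=2$}

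At a node where $\ce$ is not free we have $u=v=1$, and the image of
$\sym^2E$ in $A$ is the ideal $(x,\tau,y)$. So $Q$ is the reduced divisor
over which $\ce$ fails to be locally free, and $\delta=\gamma_0+2Q$. The
interpolation formula is
\[
 8\mu=3P(0)+6P(2)-P(4)=-4\lambda+\delta-2Q,
\]
which is Cornalba's relation $4\lambda+8\mu=\gamma_0$.

\section*{Conclusion}

Each term of Jarvis's relation has an elementary source. The factor $2r^2$
is the denominator of quadratic interpolation at $0$, $r$ and $2r$. The
divisor $rB_r$ is twice the divisor of lengths of $\omega/\sym^r\ce$. The
remaining terms come from $d(\co)$, $d(\omega)$ and $d(\omega^2)$, which are
already defined on $\mgbar$.

\end{document}
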